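# Nearly square-root cancellation for the Rudin–Shapiro function along irreducible polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count monic irreducible polynomials of degree $n$ over $\mathbb F_q$ with a given value of the Rudin–Shapiro function. The best known error term was $q^{19n/20+o(n)}$, for odd $q$. We obtain $4q^{3n/4+1}$ for every $q$, which also settles the open case of characteristic $2$. In odd characteristic $p$ we also obtain $3\cdot5^nq^{(1/2+2/p)n+3}$. For a fixed field of large characteristic, the error exponent is therefore arbitrarily close to $1/2$.

## 1. Results

Let $q$ be a power of a prime $p$. For $f=t^n+f_{n-1}t^{n-1}+\dots+f_0\in\mathbb F_q[t]$ put
$$R_j(f)=\sum_{i=j}^{n-1}f_if_{i-j}.$$
The Rudin–Shapiro function is $R=R_1$. Let $\mathcal P(n)$ be the set of monic irreducible polynomials of degree $n$, and let
$$N_n(\gamma)=\#\{f\in\mathcal P(n):R(f)=\gamma\}.$$

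For odd $q$, Mérai [M] proved
$$N_n(\gamma)=q^{n-1}/n+O_\delta\big(n^{3/2}q^{(37/38+\delta)n+11/5}\big)$$
and left characteristic $2$ as an open problem. (The version of [M] quoted in [C] has exponent $27/28$.) The best previous bound I know of is due to Cheng [C]. For fixed odd $q$ he obtains the error $O(q^{19n/20+o(n)})$, for $R$ and for more general banded quadratic forms. Both proofs use Vaughan's identity.

**Theorem 1.** For every prime power $q$, all $1\le m<n$ and all $\gamma_1,\dots,\gamma_m\in\mathbb F_q$,
$$\Big|\#\{f\in\mathcal P(n):R_j(f)=\gamma_j\text{ for }1\le j\le m\}-\frac{q^{n-m}}n\Big|\le4q^{(3n+m+3)/4}.$$
In particular, $|N_n(\gamma)-q^{n-1}/n|\le4q^{3n/4+1}$.

Thus $R_1,\dots,R_m$ are jointly equidistributed for $m\le(1/5-\varepsilon)n$. Theorem 1 follows quickly from the Riemann hypothesis for Hayes characters. The main result goes beyond the exponent $3/4$.

**Theorem 2.** For odd $q$, all $n\ge2$ and all $\gamma\in\mathbb F_q$,
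$$\Big|N_n(\gamma)-\frac{q^{n-1}}n\Big|\le3\cdot5^n\,q^{(1/2+2/p)n+3}.$$

For fixed $q$ and $n\to\infty$, the two theorems replace $19/20$ by
$$\min\Big\{\frac34,\ \frac12+\frac2p+\frac{\log5}{\log q}\Big\}.$$
This is below $3/4$ whenever $p\ge677$, and for each $p\ge11$ once $q$ is large. It tends to $1/2$ as $p\to\infty$. We do not treat Cheng's more general forms.

**Sources of ideas.** The product $f(t)f(1/t)$ is used in [M] and [C]. Theorem 1 parallels Hayes's exponent $3/4$ for linear phases [H2]. The framework for Theorem 2 is Sawin's [S1, S2]: order the roots, find a product structure at the boundary, and bound isotypic Betti numbers. Slicing by the value of a derivative is suggested by Sawin and Shusterman [SS]. The normal forms in §4 are a version of Moser's method, and §6 is in the spirit of [K] and [MPT].

## 2. Proof of Theorem 1

Write $\bar f(t)=f(1/t)$. For monic $f$ of degree $n$,
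$$R_j(f)=[t^j](f\bar f)-f_{n-j}.\tag{1}$$

Let $L=n+m+1$ and $A=\mathbb F_q[t]/(t^L-1)$. The exponents in $f\bar f$ lie in $[-n,n]$. So for $1\le j\le m$, the coefficient of $t^j$ is unchanged by reduction to $A$.

The group $H=\{g\bar g:g\in A^\times\}$ lies in the subspace of $A$ fixed by $t\mapsto1/t$. Hence
$$|H|\le q^{L/2+1}.$$
Let $U$ be the group $1+y\mathbb F_q[y]$ modulo $y^{m+1}$. On monic polynomials coprime to $t^L-1$ define
$$\Phi(f)=\big(f\bar f,\ y^{\deg f}f(1/y)\big)\in H\times U.$$
This map is multiplicative and surjective. If $\theta$ is a nontrivial character of $H\times U$, then $\theta\circ\Phi$ is a nontrivial Hayes character, depending on $f\bmod(t^L-1)$ and on the $m$ coefficients after the leading one. Weil's Riemann hypothesis for such characters (see [H1, R]) gives
$$\Big|\sum_{\deg f=n,\ (f,t^L-1)=1}\Lambda(f)\,\theta(\Phi(f))\Big|\le(L+m-1)q^{n/2},$$
where $\Lambda$ is the von Mangoldt function.

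By (1), the conditions $R_j(f)=\gamma_j$ say that $\Phi(f)$ lies on the graph of a certain function $H\to U$. The indicator of this graph has mean $q^{-m}$. By Parseval and Cauchy–Schwarz, the absolute values of its Fourier coefficients sum to at most $|H|^{1/2}$.

We have $\sum_{\deg f=n}\Lambda(f)=q^n$. Polynomials not coprime to $t^L-1$ contribute at most $L$ to this sum, and proper prime powers at most $2q^{n/2}$. If $N$ is the count in the theorem, it follows that
$$|nN-q^{n-m}|\le(n+2m)q^{(3n+m+3)/4}+L+2q^{n/2}.$$
Divide by $n$ and use $m<n$. ∎

## 3. Reduction of Theorem 2

From now on $p$ is odd and $k=\overline{\mathbb F}_q$. Put $x=t+1/t$. For $z\in\mathbb G_m^n$ let
$$f=\prod_i(t-z_i),\qquad F_z(x)=\prod_i\big(x-x(z_i)\big).$$
Then $f\bar f=f_0F_z$. Set $\lambda(F)=\frac12\operatorname{Res}_{t=0}\big(xF(x)\,dt/t\big)$. Formula (1) becomes
$$R(f)=(-1)^nz_1\cdots z_n\,\lambda(F_z)+\sum_iz_i.\tag{2}$$

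A form $\sum c_iy^i\,dy$ is *exact* if $c_i=0$ whenever $i\equiv-1\pmod p$. Multiplication by a $p$-th power preserves exactness. A rational form on $\mathbb P^1_k$ is the differential of a rational function if and only if its expansion at any one point is exact.

Define
$$B=x(x^2-4)^{(p-1)/2},\qquad P_0=\{G\in k[x]:\deg G<n,\ BG\,dx\text{ is exact}\},\qquad D=\dim P_0.$$
Since $\deg B=p$, we have $D\ge n-n/p-1$. Since $B\,dx=(t-1/t)^p\,x\,dt/t$, the functional $\lambda$ vanishes on $P_0$.

Fix a monic $F_*$ of degree $n$, and let
$$X^\circ=\{z\in\mathbb G_m^n:F_z\in F_*+P_0\}.$$
This has dimension $D$. For a nontrivial additive character $\psi$ and any multiplicative character $\chi$, consider the $\ell$-adic sheaf ($\ell\ne p$)
$$\mathcal L=\mathcal L_\psi\Big(\sum z_i\Big)\otimes\mathcal L_\chi\Big(\prod z_i\Big).$$

**Proposition 3.** $H^i_c(X^\circ,\mathcal L)=0$ for $i>D+3n/p+4$.

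For $\alpha\in\mathbb F_{q^{\nu n}}$, let $f_\alpha$ be its characteristic polynomial over $\mathbb F_{q^\nu}$. Let $M_\nu$ be the number of $\alpha$ with $R(f_\alpha)=\gamma$.

**Proposition 4.** There are at most $2n5^n$ complex numbers $\beta_l$, and signs independent of $\nu$, such that
$$M_\nu-q^{\nu(n-1)}=\sum_l\pm\beta_l^\nu\qquad(\nu\ge1).$$

*Proof of Theorem 2.* Put $\kappa=(1/2+2/p)n+3$. Split the sum $\sum_{\alpha\in\mathbb F_{q^n}^\times}\psi(R(f_\alpha))$ according to the coset $F_*+P_0$ containing $F_z$, where $z=(\alpha,\alpha^q,\dots,\alpha^{q^{n-1}})$. There are $q^{n-D}$ cosets defined over $\mathbb F_q$.

On each coset $\lambda(F_z)$ is constant. Hence $\psi$ of the first term in (2) is a function of the norm of $\alpha$. Expand it in multiplicative characters. By Parseval, the absolute values of the coefficients sum to at most $q^{1/2}$.

What remains are sums of $\psi(\operatorname{Tr}\alpha)\chi(\operatorname{Norm}\alpha)$ over the points of an $\mathbb F_q$-form of $X^\circ$. Over $k$, the corresponding sheaf is $\mathcal L$. We use two published results.

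- The Frobenius eigenvalues on $H^i_c$ have modulus at most $q^{i/2}$ (Deligne [D1]).
- The sum of the compact Betti numbers of an Artin–Schreier–Kummer sheaf on an affine variety is bounded in terms of the numbers of variables and equations and the degrees involved (Katz [K, Theorem 12]). Here the bound depends only on $n$.

The trace formula and Proposition 3 now give
$$\sum_\alpha\psi(R(f_\alpha))\ll_nq^{n-D}\,q^{1/2}\,q^{(D+3n/p+4)/2}\le q^\kappa.$$
The same argument applies over every $\mathbb F_{q^\nu}$, so
$$M_\nu-q^{\nu(n-1)}=O_n(q^{\nu\kappa}).$$

In Proposition 4, cancel equal terms of opposite sign. The generating series in $\nu$ has radius of convergence at least $q^{-\kappa}$, so each remaining $\beta_l$ has modulus at most $q^\kappa$. Thus $|M_1-q^{n-1}|\le2n5^nq^\kappa$. Finally, $|M_1-nN_n(\gamma)|\le2q^{n/2}$. ∎

## 4. Local structure at the boundary

Let $P=kF_*\oplus P_0$, and write its elements as $F=uF_*+G$. The map $z\mapsto F_z$ extends to a finite map $(\mathbb P^1)^n\to\mathbb P(k[x]_{\le n})$. Let $X$ be the preimage of $\mathbb P(P)$. It is proper of dimension $D$, and $X\cap\mathbb G_m^n=X^\circ$. Let $\tilde X\to X$ be the pullback of $P\setminus\{0\}\to\mathbb P(P)$.

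For disjoint $I,J\subset\{1,\dots,n\}$, let $S_{I,J}\subset X$ be the stratum on which $z_i=\infty$ exactly for $i\in I$, and $z_i=0$ exactly for $i\in J$. On it $\deg F=n-|I|-|J|$.

### 4.1. Changes of coordinate

The inverse Cartier operator is
$$\mathsf c(h\,dy)=h^py^{p-1}dy\quad\text{modulo exact forms}.$$
It commutes with changes of coordinate, also with coefficients in a $k$-algebra. This is the identity $\phi^{p-1}d\phi\equiv(\phi')^py^{p-1}dy$. Both sides of it are additive in $\phi$ modulo exact forms, and they agree on monomials.

Write $BF_*\,dx\equiv\epsilon\,\mathsf c(\varrho)$, where $\epsilon\in k$ and $\varrho=r(x)\,dx$ with $r$ monic. If $BF_*\,dx$ is exact, take $\epsilon=0$ and $r=1$. Then $\deg r\le(n+1)/p$. Let $Z$ be the monic squarefree polynomial with the same roots as $Br$. We have
$$3\le\zeta:=\deg Z\le3+(n+1)/p.\tag{3}$$

For $F\in P$, the form $\omega=BF\,dx$ satisfies
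$$\omega\equiv u\epsilon\,\mathsf c(\varrho).\tag{4}$$
For a formal change of coordinate $\phi$ with $\varrho/\phi^*\varrho$ a unit, define
$$\phi\star\omega=(\varrho/\phi^*\varrho)^p\,\phi^*\omega.$$
This operation is linear in $\omega$, is compatible with composition, and preserves (4).

At infinity put $y=1/x$ and write
$$\omega=-W(y)\,y^{-n-p-2}dy,\qquad W=\sum_{j\ge0}W_jy^j.$$
For $F\in P$ this means $W=y^{n+p}(BF)(1/y)$, so $W_0=u$. Let $W_*$ be the polynomial attached to $F_*$.

Call $j$ *critical* if $j\equiv n+1\pmod p$. Call a series $W$ *allowed* if it satisfies (4) with $u=W_0$. Equivalently, $W_j=W_0W_{*,j}$ for all critical $j$. In particular, a boundary stratum is empty if $|I|+|J|$ is critical.

An allowed $W$ is *$e$-normal* if $W_j=0$ for all noncritical $j>e$. The $e$-normal series are polynomials. They form an affine space whose coordinates are $u$ and the noncritical $W_j$ with $1\le j\le e$.

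If $\phi=y+\phi_1y^2+\cdots$, then $\phi\star W=\mu\cdot W(\phi)$ for a series $\mu=1+O(y)$. Hence
$$(\phi\star W)_j-W_j\in(W_0,\dots,W_{j-1}).\tag{5}$$

**Lemma 5.** Let $A$ be a noetherian $k$-algebra, complete for an ideal $\mathfrak a$. Let $e\ge1$, and let $W\in A[[y]]$ be allowed, with $W_j\in\mathfrak a$ for $j<e$ and $W_e$ a unit. Then $\phi\star W$ is $e$-normal for some $\phi=y+\phi_1y^2+\cdots$. If $e+1$ is noncritical, then
$$\phi_1\equiv\frac{W_{e+1}}{(n-e)W_e}\pmod{\mathfrak a}.$$

*Proof.* Suppose the noncritical coefficients beyond $e$ lie in $\mathfrak a^m$, where $m\ge0$. Apply $y\mapsto y+cy^{i+1}$ with $c\in\mathfrak a^m$. All changes lie in $\mathfrak a^m$. Modulo $\mathfrak a^{m+1}$, the coefficients below $e+i$ are unchanged, and $W_{e+i}$ changes by
$$c\,(e+i-n-1)W_e.$$
The multiplier of $c$ is a unit when $e+i$ is noncritical. Taking $i=1,2,\dots$ in turn moves all the unwanted coefficients into $\mathfrak a^{m+1}$, and these substitutions converge $y$-adically. Repeat for $m=0,1,\dots$ and use completeness. The same calculation with $i=1$ gives the last assertion. ∎

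### 4.2. The exceptional polynomials

Call a nonzero polynomial $F_0$ *bad* if
$$\eta=\frac{H\,dx}{ZBF_0}\tag{6}$$
is exact for some nonzero polynomial $H$ with $\deg H\le\zeta-2$. Otherwise call it *good*.

**Lemma 6.** The bad monic polynomials of degree $m$ form a constructible set of dimension at most $\zeta-1+2\lfloor m/p\rfloor$.

*Proof.* Write $F_0=F_1\prod(x-a_i)^{e_i}$ with distinct $a_i$, where $F_1$ collects the roots that are zeros of $Z$ or have multiplicity divisible by $p$. For each of the finitely many multiplicity patterns, $F_1$ has at most $\lfloor m/p\rfloor$ parameters. Up to scaling, $H$ has $\zeta-2$ parameters. Fix $F_1$ and $H$.

Exactness of $\eta$ is a closed condition on $(a_i)$. A tangent vector $(\dot a_i)$ to this locus gives an exact form
$$\dot\eta=\eta\sum_i\frac{e_i\dot a_i}{x-a_i}.$$
This form determines the tangent vector, since $p\nmid e_i$.

Integrating partial fractions gives $\dot\eta=d\Gamma$, where $\Gamma$ depends linearly on $\dot\eta$, vanishes at infinity, and satisfies $BF_0\Gamma\in k[x]$. Since $\dot\eta/dx=O(x^{-m-p-3})$, the coefficient of $x^{-j}$ in $\Gamma$ vanishes for $1\le j\le m+p$ unless $p\mid j$. If the coefficients with $p\mid j$ in this range also vanish, then the polynomial $BF_0\Gamma$ vanishes at infinity, so $\Gamma=0$.

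The tangent space therefore has dimension at most $\lfloor m/p\rfloor+1$. Add the three contributions. ∎

### 4.3. A product structure at good points

Let $K$ be a nonempty set whose size $E$ is noncritical. Define the affine scheme
$$Y_K=\Big\{(W,(w_i)_{i\in K}):W\text{ is }E\text{-normal},\ W_E\ne0,\ \prod_{i\in K}(y-w_i)\ \Big|\ W\Big\}.$$
It maps to $\mathbb A^1$ by $u=W_0$.

**Lemma 7.** Let $\xi\in\tilde X$ lie over $S_{I',J'}$, with $K=I'\cup J'\ne\emptyset$. Suppose that its polynomial $F_0\in P_0$ is good. Then there is an affine $\mathbb A^1$-scheme $X'$ of finite type such that $\hat{\mathcal O}_{\tilde X,\xi}$ is isomorphic to a completed local ring of
$$Y_K\times_{\mathbb A^1}X'$$
at a point where all $w_i=0$. For $i\in K$, the condition $z_i\in\{0,\infty\}$ becomes $w_i=0$. On the open stratum, $\mathcal L$ becomes
$$\mathcal L_\psi\Big(\sum_{i\in I'}\frac1{w_i}\Big)\otimes\mathcal L_\chi\Big(\prod_{i\in J'}w_i\Big/\prod_{i\in I'}w_i\Big).\tag{7}$$

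*Proof.* Let $E=|K|$. Let $(A,\mathfrak m)$ be the completed local ring of $P$ at $F_0$, with universal polynomial $F=F_0+uF_*+G$.

*Step 1: normal forms.* By Lemma 5, there is $\phi_\infty$ such that $W^\sharp=\phi_\infty\star W$ is $E$-normal. By (5), the differentials along $P_0$ of the noncritical $W^\sharp_j$, $1\le j\le E$, are a unitriangular transform of those of the corresponding $W_j$.

Let $a\in k$ be a root of $F_0$, and put $N_a=\operatorname{ord}_a(ZBF_0)$. Consider substitutions
$$\phi=x+v,\qquad v\in Z\cdot\mathfrak m^m[[x-a]],\quad m\ge1.$$
The quotients $B(\phi)/B$ and $r(\phi)/r$ are units. So $\phi\star\omega$ is a unit times $B\cdot F(\phi)\,dx$. Modulo $\mathfrak m^{m+1}$, the substitution adds $d(vBF_0)$ to $\omega$. The expressions $d(vBF_0)$ give all exact forms of order at least $N_a-1$ with coefficients in $\mathfrak m^m$. Since (4) is preserved, successive approximation yields $\phi_a$ with
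$$\phi_a\star\omega=\Big(B(F_0+uF_*)+\sum_is_{a,i}(x-a)^i\Big)dx.\tag{8}$$
Here $s_{a,i}\in\mathfrak m$, and the sum is over $\operatorname{ord}_aB\le i\le N_a-2$ with $i\not\equiv-1\pmod p$. The linear part of $s_{a,i}$ is the $i$-th Taylor coefficient of $BG$ at $a$.

*Step 2: the parameters are independent.* We show that some $G\in P_0$ takes any prescribed values for these Taylor coefficients and for its noncritical coefficients $W_j$, $1\le j\le E$.

Choose local primitives $\Gamma_a$ of the prescribed parts of $BG\,dx$ at the roots of $F_0$ and at $a=\infty$. Put $\Gamma_a=0$ elsewhere. Let $\mathcal I$ be the fractional ideal sheaf on $\mathbb P^1$ generated by $ZBF_0$ at finite points and by $BF_0$ at infinity. Then $H^0(\Omega^1\otimes\mathcal I^{-1})$ consists exactly of zero and the forms (6). By Serre duality, a rational function $\Gamma$ with $\Gamma-\Gamma_a\in\hat{\mathcal I}_a$ for every $a$ exists if and only if
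$$\sum_a\operatorname{Res}_a(\Gamma_a\eta)=0\quad\text{for all }\eta\text{ of the form (6)}.\tag{9}$$

We may add any combination of the powers $x^{pj}$, $j\in\mathbb Z$, to $\Gamma_\infty$. A form annihilated by all the functionals $\eta\mapsto\operatorname{Res}_\infty(x^{pj}\eta)$ is exact. Since $F_0$ is good, these functionals span the dual of the space of forms (6). So we can arrange (9). Then $G=\Gamma'/B$ is regular at every finite point, has degree less than $n$, and has the prescribed coefficients.

It follows that $u$, the noncritical $W^\sharp_j$ with $1\le j\le E$ (minus their values at $F_0$), and the $s_{a,i}$ are part of a regular system of parameters of $A$. Complete this system by further parameters $s'$.

*Step 3: the roots.* The ring $\hat{\mathcal O}_{\tilde X,\xi}$ is obtained from $A$ by adjoining the $z_i$ near their values at $\xi$. The relations say that at each $a$ the divisor of $F$ is the sum of the nearby points $x(z_i)$.

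Each finite $\phi_a$ lifts to the formal discs over $a$ on the $t$-line. This is clear for $a\ne\pm2$. For $a=\pm2$, it holds because $\phi_a$ fixes $a$ and $p$ is odd. Transport the $z_i$ with $i\notin K$ by the inverses of these lifts. By (8), their relations become polynomial divisibility conditions involving only themselves, $u$ and the $s_{a,i}$. These relations, with the free variables $s'$, define $X'$.

For $i\in K$ put $w_i=\phi_\infty^{-1}(1/x(z_i))$. The remaining relation is $\prod(y-w_i)\mid W^\sharp$. This gives the required isomorphism.

Finally, $z_i-1/w_i$ is regular for $i\in I'$, and $z_i/w_i$ is a unit for $i\in J'$. Lisse sheaves on a strictly henselian local scheme are constant, so we obtain (7). ∎

## 5. Proof of Proposition 3

By the universal coefficient sequence and Nakayama's lemma, it suffices to prove the vanishing after reducing $\mathcal L$ modulo a prime above $\ell$. So in this section the coefficients form a finite field.

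A *coordinate set* is a subset of $X$ defined by conditions of the forms $z_i=\tau$ and $z_i\ne\tau$, with $\tau\in\{0,\infty\}$. Its inclusion $\iota$ is an affine morphism. Let $\mathscr M$ be the class of complexes obtained from the extension of $\mathcal L$ by zero by finitely many operations $\iota_!\iota^*$ and $R\iota_*\iota^*$.

Artin's vanishing theorem [BBD, §4.1] shows that every $\mathcal M\in\mathscr M$ satisfies
$$\dim\operatorname{supp}\mathcal H^i(\mathcal M)\le D-i,\qquad H^i(U,\mathcal M)=0\ \text{ for }U\text{ affine and }i>D.\tag{10}$$
By smooth base change and Popescu's theorem, these operations commute with pullback along regular morphisms. They can therefore be computed on $\tilde X$, on completed local rings, and on completions of affine open sets along closed subsets.

**Lemma 8.** Let $w$ be a regular function on a $k$-scheme $V$ of finite type, and let $j$ be the inclusion of $\{w\ne0\}$. Let $\mathcal F$ be a bounded constructible complex on $\{w\ne0\}$. For all but finitely many $s\in k$, the complex $Rj_*(\mathcal F\otimes\mathcal L_\psi(s/w))$ vanishes on $\{w=0\}$.

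*Proof.* Its stalks there are the inertia cohomology of the nearby cycles $R\Psi_w\mathcal F$, twisted by the character of $\mathcal L_\psi(s/w)$. The nearby cycles are constructible [D2], so only finitely many characters of wild inertia occur in their cohomology sheaves. Different values of $s$ give different characters of wild inertia. For all but finitely many $s$, the twist therefore has no wild inertia invariants, and taking these invariants is an exact functor. ∎

Let $S=S_{I,J}$ be a nonempty stratum, and put $e=|I|+|J|$. If $e\ge1$, its *level* is $\lfloor(n-e)/p\rfloor$. Choose
$$\tau=0\ \text{ if }p\nmid|I|,\qquad\tau=\infty\ \text{ if }p\mid|I|.$$
Let $\bar S\subset X$ be the closed set on which $z_i=\infty$ for $i\in I$ and $z_i=0$ for $i\in J$. Let $U\subset\bar S$ be the affine open set on which no other coordinate equals $\tau$. Write $\iota:S\to X$ and $j:U\to X$ for the inclusions. For $\mathcal M\in\mathscr M$ put
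$$\mathcal M_1=\iota_!\iota^*\mathcal M,\qquad\mathcal M_2=Rj_*j^*\mathcal M_1.$$
Both belong to $\mathscr M$.

**Lemma 9.** Suppose $e\ge1$, and let $S_{I',J'}\subset\bar S\setminus U$ have the same level as $S$. Then $\mathcal M_2$ vanishes at every point $\xi\in S_{I',J'}$ whose polynomial is good.

*Proof.* Put $K_0=I\cup J$, $K=I'\cup J'$, $O=K\setminus K_0$ and $E=|K|$. Both $e$ and $E$ are noncritical and the levels agree. Hence all of $e,e+1,\dots,E$ are noncritical.

By Lemma 7 we may work on $Y_K\times_{\mathbb A^1}X'$, starting from the sheaf (7). We keep the same names for the corresponding sets and complexes. On $\bar S$ we have $u=0$ and
$$W=W_E\,y^e\prod_{i\in O}(y-w_i).\tag{11}$$
Thus $\bar S=\mathbb G_m\times\mathbb A^O\times X'_0$, where $X'_0$ is the fibre over $u=0$ and the first coordinate is $W_E$. Its open subset $S$ is given by $\prod_Ow_i\ne0$.

*Step 1: a product structure along $S$.* Suppose the $w_i$, $i\in O$, are invertible. Then $y^{e+1},\dots,y^E$ form a basis modulo $\prod_O(y-w_i)$. So the condition $\prod_O(y-w_i)\mid W$ determines $W_{e+1},\dots,W_E$ and imposes no other relation.

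Let $A$ be the completion of
$$k\big[u,\ W_j\ (1\le j<e,\ j\text{ noncritical}),\ W_e^{\pm1},\ w_i^{\pm1}\ (i\in O)\big]$$
at the ideal $\mathfrak a=(W_0,\dots,W_{e-1})$. The completion of our model along $S$ is obtained from $A\,\hat\otimes_{k[u]}\,k[X']$ by adjoining formal variables $w_i$, $i\in K_0$, subject to $\prod_{K_0}(y-w_i)\mid W$.

Apply Lemma 5 over $A$, obtaining an $e$-normal polynomial $W^\flat=\phi\star W$. By (5), replacing $W_j$ by $W_j^\flat$ for $j\le e$ is the identity on $A/\mathfrak a$ and is unitriangular on $\mathfrak a/\mathfrak a^2$. It is therefore a change of coordinates on $A$, and it fixes $u$. For $i\in K_0$ define $w_i^\flat$ by $w_i=\phi(w_i^\flat)$. The relation becomes $\prod_{K_0}(y-w_i^\flat)\mid W^\flat$.

So the completion along $S$ is isomorphic to the completion of
$$(Y_{K_0}\times_{\mathbb A^1}X')\times\mathbb G_m^O\tag{12}$$
along $\{w_i^\flat=0\text{ for all }i\in K_0\}$. Under this isomorphism, all coordinate sets come from the first factor.

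*Step 2: the sheaf along $S$.* For $i\in K_0$,
$$1/w_i=1/w_i^\flat-\phi_1+O(w_i^\flat).$$
By Lemma 5 and (11), on $S$ we have
$$-\phi_1=\frac1{n-e}\sum_{i\in O}\frac1{w_i}.$$
On the completion, (7) is therefore the tensor product of a sheaf from the first factor of (12) and a sheaf $\mathcal E$ that is lisse everywhere, with
$$\mathcal E|_S=\mathcal L_\psi\Big(\sum_{i\in O}\frac{b_i}{w_i}\Big)\otimes\mathcal L_\chi\Big(\prod_{i\in O}w_i^{\pm1}\Big),\qquad
b_i=\begin{cases}1+\dfrac{|I|}{n-e},&i\in I'\setminus I,\\[2mm]\dfrac{|I|}{n-e},&i\in J'\setminus J.\end{cases}$$
Our choice of $\tau$ ensures that $b_i\ne0$ in $\mathbb F_p$ whenever $i\in O$ and $z_i(\xi)=\tau$.

The operations defining $\mathcal M$ commute with tensoring by a lisse sheaf and with pullback from the first factor of (12). Hence
$$\mathcal M|_S\cong\mathcal N\otimes\mathcal E|_S,$$
where $\mathcal N$ is pulled back from $\mathbb G_m\times X'_0$. The map to $\mathbb G_m$ here is $W_e=W_E\prod_O(-w_i)$.

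*Step 3: vanishing.* Fix $i\in O$ with $z_i(\xi)=\tau$. For $c\in k^\times$, consider the automorphism of $\bar S$ given by
$$w_i\mapsto w_i/c,\qquad W_E\mapsto cW_E.$$
It fixes $W_e$. On $\{w_i\ne0\}$ it therefore pulls $\mathcal M_1$ back to $\mathcal M_1\otimes\mathcal L_\psi((c-1)b_i/w_i)$. Let $j_i$ be the inclusion of $\{w_i\ne0\}$. Lemma 8 with a general $c$ shows that $Rj_{i*}j_i^*\mathcal M_1$ vanishes on $\{w_i=0\}$. That is,
$$Rj_{i*}j_i^*\mathcal M_1=\mathcal M_1.$$
On complexes supported on $\bar S$, the functor $Rj_*j^*$ is the composite of these functors. So $\mathcal M_2=\mathcal M_1$ on the model, and the stalk at $\xi$ is zero. ∎

*Proof of Proposition 3.* There is an exact sequence
$$H^{i-1}(\bar S\setminus U,\mathcal M_2)\longrightarrow H^i_c(S,\mathcal M)\longrightarrow H^i(U,\mathcal M_1).\tag{13}$$
By (10), its last term vanishes for $i>D$.

We prove by induction on $h$ that, for every boundary stratum $S$ of level $h$ and every $\mathcal M\in\mathscr M$,
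$$H^i_c(S,\mathcal M)=0\quad\text{for }i>D+\zeta+2h.\tag{14}$$
The proper scheme $\bar S\setminus U$ is a union of strata $S'$ of level at most $h$.

- If $S'$ has lower level, then $H^i_c(S',\mathcal M_2)=0$ for $i>D+\zeta+2h-2$, by induction.
- If $S'$ has level $h$, then Lemmas 9 and 6 show that $\mathcal M_2|_{S'}$ has support of dimension at most $b=\zeta-1+2h$. By (10), twice the dimension of the support of its $l$-th cohomology sheaf is at most $D-l+b$. Hence $H^i_c(S',\mathcal M_2)=0$ for $i>D+b$.

Excision and (13) give (14).

Finally, apply (13) to $S=X^\circ$. All boundary strata have level at most $(n-1)/p$. So $H^i_c(X^\circ,\mathcal L)=0$ for $i>D+\zeta+2(n-1)/p+1$. By (3), this proves the proposition. ∎

## 6. Proof of Proposition 4

Here cohomology has coefficients $\mathbb Q_\ell$. Let $Y=(\mathbb P^1)^n$, and let $\pi:Y\to\mathbb P^n$ send $z$ to the polynomial $f$ with roots $z_i$. Let $V_0$ be the preimage of the quadric
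$$\sum_{i=1}^{n-1}f_if_{i-1}=\gamma f_n^2.$$
Let $\sigma\in\mathfrak S_n$ be an $n$-cycle. The map $\sigma\operatorname{Frob}^\nu$ has $M_\nu+1$ fixed points on $V_0$, the extra one being $(\infty,\dots,\infty)$.

The trace of $\sigma$ is $(-1)^a$ on the irreducible representation $\bigwedge^a\mathrm{std}$, and is zero on all other irreducible representations. Put
$$\rho=\bigoplus_{a=0}^{n-1}{\textstyle\bigwedge}^a\mathrm{std},\qquad b^i(V)=\dim\operatorname{Hom}_{\mathfrak S_n}(\rho,H^i_c(V)).$$
By the trace formula, it suffices to prove
$$2+\sum_ib^i(V_0)\le2n5^n.\tag{15}$$
The representation $H^{2a}(Y)$ is the permutation representation on $a$-element subsets, so $\sum_ib^i(Y)=2n$.

*Step 1: reduction to middle degrees.* The complement $Y\setminus V_0$ is smooth and affine. Hence $b^i(V_0)=b^i(Y)$ for $i<n-1$.

Let $V_j$ be the intersection of $V_0$ with the preimages of $j$ general hyperplanes. For a constructible sheaf $\mathcal F$ on $\mathbb P^n$ and the inclusion $\iota$ of a general hyperplane, $\iota^!\mathcal F=\iota^*\mathcal F(-1)[-2]$. This follows from relative purity for the universal hyperplane and generic base change [D2]. Apply it to $\operatorname{Hom}_{\mathfrak S_n}(\rho,\pi_*\mathbb Q_{\ell,V_j})$, and use Artin vanishing on the complement of the hyperplane. We get $b^i(V_j)\le b^{i-2}(V_{j+1})$ for $i>\dim V_j$. Therefore
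$$b^{n-1+j}(V_0)\le b^{n-1-j}(V_j)\qquad(0\le j\le n-1).\tag{16}$$

*Step 2: the generic intersection.* Fix $j$ and put $d=n-1-j$. Let $V_j'\subset Y$ be cut out by a generic quadratic form and $j$ generic linear forms.

This variety is smooth of dimension $d$. Indeed, the points of $Y$ with exactly $m$ distinct coordinates form a set of dimension $m$, and $d\pi$ has rank $m$ there. At such a point, requiring the $j+1$ equations to vanish with dependent differentials imposes $j+1+\max(m-j,0)>m$ conditions.

The tuples of forms giving smooth complete intersections form a connected open subset of an affine space over $\mathbb Z[1/\ell]$. By smooth proper base change, the numbers $b^i(V'_j)$ can be computed over $\mathbb C$.

*Step 3: semicontinuity.* Take a general line $C$ in the parameter space through the tuple defining $V_j$. Let $g:\mathcal U\to C$ be the family of complements in $Y$ of the zero loci. The scheme $\mathcal U$ is smooth of dimension $n+1$ and is covered by $j+1$ affine open sets. Artin vanishing, Mayer–Vietoris and duality show that $Rg_!\mathbb Q_\ell[n+1]$ lies in perverse degrees at least $-j$.

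Consequently $R^{d+1}g_!\mathbb Q_\ell$ has no sections with finite support, so its stalks inject into the generic stalk. Thus $b^{d+1}(Y\setminus V_j)\le b^{d+1}(Y\setminus V'_j)$. The two excision sequences give
$$b^d(V_j)\le b^d(V'_j)+b^d(Y)+b^{d+1}(Y).$$
Weak Lefschetz and Poincaré duality give $\sum_{i\ne d}b^i(V'_j)\le4n$. With $\Delta_j=\sum_i(-1)^ib^i(V'_j)$, we obtain
$$b^d(V_j)\le|\Delta_j|+6n.\tag{17}$$

*Step 4: Euler characteristics over $\mathbb C$.* Let $s\in\mathfrak S_n$ have cycle lengths $l_1,\dots,l_m$. Its alternating trace on $H^*(V'_j)$ is the Euler characteristic $\Delta_j(s)$ of its fixed locus. By Bertini, this locus is a smooth complete intersection in $(\mathbb P^1)^m$, possibly empty. Let $x_i$ be the point classes of the factors, and put $\theta=\sum l_ix_i$. Then
$$\Delta_j(s)=\int\prod_{i=1}^m(1+2x_i)\cdot\frac{2\theta}{1+2\theta}\Big(\frac\theta{1+\theta}\Big)^j.$$

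Summed over $j$, the absolute values of the coefficients of $\theta^a$ in the product of the last two factors are at most $a2^a$. Also
$$0\le\int\prod_i(1+2x_i)\,\theta^a\le2^{m-a}\frac{m!}{(m-a)!}\prod_il_i.$$
Since $\sum_{i\ge0}1/i!<3$, it follows that
$$\sum_j|\Delta_j(s)|\le3n\,2^m\,m!\prod_il_i.$$

We have $0\le\operatorname{tr}(s\mid\rho)=\frac12\prod_i(1-(-1)^{l_i})\le2^{m-1}$. The sum of $m!\prod l_i/n!$ over permutations with $m$ cycles is $\binom{n-1}{m-1}$, the number of compositions of $n$ into $m$ parts. Hence
$$\sum_j|\Delta_j|\le3n\sum_{m=1}^n\binom{n-1}{m-1}2^{2m-1}=6n5^{n-1}.$$

Together with (16) and (17), this bounds the left side of (15) by
$$2+2n+6n^2+6n5^{n-1}\le2n5^n\qquad(n\ge2).$$
This proves Proposition 4 and completes the proof of Theorem 2. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[C] K. Cheng, *Banded quadratic digit functions along irreducible polynomials over finite fields*, arXiv:2605.25877 (2026).

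[D1] P. Deligne, *La conjecture de Weil. II*, Publ. Math. IHÉS 52 (1980).

[D2] P. Deligne, *Théorèmes de finitude en cohomologie ℓ-adique*, in SGA 4½, Lecture Notes in Math. 569 (1977).

[H1] D. R. Hayes, *The distribution of irreducibles in GF[q,x]*, Trans. Amer. Math. Soc. 117 (1965).

[H2] D. R. Hayes, *The expression of a polynomial as a sum of three irreducibles*, Acta Arith. 11 (1966).

[K] N. M. Katz, *Sums of Betti numbers in arbitrary characteristic*, Finite Fields Appl. 7 (2001), 29–44.

[M] L. Mérai, *Rudin–Shapiro function along irreducible polynomials over finite fields*, arXiv:2411.19012.

[MPT] L. Maxim, L. Păunescu, M. Tibăr, *Vanishing cohomology and Betti bounds for complex projective hypersurfaces*, Ann. Inst. Fourier 72 (2022).

[R] G. Rhin, *Répartition modulo 1 dans un corps de séries formelles sur un corps fini*, Dissertationes Math. 95 (1972).

[S1] W. Sawin, *Square-root cancellation for sums of factorization functions over short intervals in function fields*, Duke Math. J. 170 (2021).

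[S2] W. Sawin, *Square-root cancellation for sums of factorization functions over squarefree progressions in $\mathbb F_q[t]$*, arXiv:2102.09730.

[SS] W. Sawin, M. Shusterman, *On the Chowla and twin primes conjectures over $\mathbb F_q[T]$*, Ann. of Math. 196 (2022).
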